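\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\pics}{\mathfrak{pic}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\LBr}{LBr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{Relative Brauer groups of higher real $K$-theory spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_n$ be Lubin--Tate theory at an odd prime $p$ and height $n=p-1$, and let $G$ be any finite subgroup of the extended Morava stabilizer group. We show that an Azumaya algebra over $E_n^{hG}$ which is split by an \'etale cover of $E_n$ is already split by an \'etale cover of $E_n^{hG}$. The classes of these algebras form a cyclic group whose order is the period of $E_n^{hG}$. This determines the local Brauer group of $E_n^{hG}$ and its Brauer group relative to $E_n$.
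\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Brauer groups in stable homotopy theory}
An algebra $D$ over an $\mathbf E_\infty$-ring $A$ is \emph{Azumaya} if it is a compact generator of the category of $A$-modules and $D\otimes_AD^{\rm op}\to\mathrm{End}_A(D)$ is an equivalence. The Morita classes of such algebras form the Brauer group $\Br(A)$ \cite{BRS,AG}. Given $A\to B$, we write $\Br(A|B)$ for the kernel of $\Br(A)\to\Br(B)$. The \emph{local Brauer group} $\LBr(A)$ of \cite{AMS} consists of the classes split by some faithful \'etale extension of $A$.

For connective $A$, Antieau and Gepner \cite{AG} showed that every class is local. Periodic rings are harder. Gepner and Lawson \cite{GL} proved that $\Br(KO|KU)\cong\Z/2$. Antieau, Meier and Stojanoska \cite{AMS} studied the local Brauer groups of $KO$ and $TMF$, and Mor \cite{Mor} computed relative Brauer groups in the $K(1)$-local category. The analogues of $KO\to KU$ at greater heights are the extensions $E_n^{hG}\to E_n$, for finite subgroups $G$ of the extended Morava stabilizer group $\mathbb G_n$.

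\begin{problem}
Determine the Azumaya algebras over $E_n^{hG}$ that are split by $E_n$. Are they all \'etale-locally trivial?
\end{problem}

The second question is not formal, since $E_n^{hG}\to E_n$ is in general far from \'etale. We answer both questions at height $p-1$, the first height at which the stabilizer group has elements of order $p$.

\subsection{The descent spectral sequence}
Let $\pics(B)$ be the Picard spectrum of $B$, so that $\pi_0\pics(B)=\Pic(B)$ and $\tau_{\ge1}\pics(B)=\Sigma\gl_1B$.

\begin{theorem}[Gepner--Lawson {\cite[Sec.~6]{GL}}]\label{descent}
For a faithful Galois extension $A\to B$ with finite group $G$, there are natural isomorphisms
\[
\Pic(A)\cong\pi_0\pics(B)^{hG},\qquad \Br(A|B)\cong\pi_{-1}\pics(B)^{hG}.
\]
\end{theorem}

For $C_p$ acting on $E_{p-1}$, most of the relevant column of the associated spectral sequence cancels as it does in the additive spectral sequence. Three groups remain. Two are cokernels of additive polynomials on the residue field, and they disappear when that field is enlarged. The third is a copy of the residue field itself, formed by the classes of the units $1+p[a]$ in $H^2(C_p,(\pi_0E_{p-1})^\times)$. No field extension removes it. We show that it supports an injective differential, which records the action of $\alpha_1$ on these units (Proposition~\ref{unitdiff}).

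\subsection{Higher real $K$-theories}
Let $\mathbb S_n\subset\mathbb G_n$ be the automorphism group of the Honda formal group. For a finite subgroup $G\subset\mathbb G_n$, put $G_0=G\cap\mathbb S_n$ and
\[
N=\begin{cases}2|G_0|&\text{if }p\nmid|G_0|,\\ 2p|G_0|&\text{if }p\mid|G_0|.\end{cases}
\]

\begin{theorem}\label{main}
Let $p$ be odd, let $G\subset\mathbb G_n$ be finite, and put $A=E_n^{hG}$. Assume that $n=p-1$ or that $p\nmid|G_0|$.
\begin{enumerate}
\item A class in $\Br(A)$ belongs to $\LBr(A)$ if and only if its image in $\Br(E_n)$ belongs to $\LBr(E_n)$.
\item $\LBr(A)$ is cyclic of order $N=|\Pic(A)|$.
\item $\Br(A|E_n)$ is cyclic. Its order is $N$ if $|G/G_0|$ is even and $N/2$ if $|G/G_0|$ is odd.
\end{enumerate}
\end{theorem}

A generator of $\LBr(A)$ is obtained by enlarging the residue field and twisting the Frobenius descent datum on modules by the suspension functor. The hypothesis covers every finite subgroup when $n<2(p-1)$, and every finite subgroup when $p-1\nmid n$.

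\begin{cor}
Let $n=p-1$ with $p$ odd. Then $\Br(E_n^{hC_p}|E_n)\cong\Z/p^2$. If $G$ is a maximal finite subgroup of order $pn^3$, with $G_0\cong C_p\rtimes C_{n^2}$, then
\[
\Br(E_n^{hG}|E_n)\cong\Z/2p^2n^2 .
\]
In particular, $\Br(L_{K(2)}TMF|E_2)\cong\Z/72$ at $p=3$.
\end{cor}

\subsection{Connections with earlier work}
Heard, Mathew and Stojanoska \cite{HMS} proved that $\Pic(E_{p-1}^{hG})$ is cyclic. We use their formulas for the first differentials at which additive and multiplicative spectral sequences disagree, and their description of the $\m$-adic spectral sequence. The idea that Galois cohomology of a residue field with coefficients in Picard groups produces Brauer classes appears in \cite{AMS}, where it gives the $3$-torsion of $\LBr(TMF)$. That the units $1+p[a]$ of spherical Witt vectors are not strict is known from work of Carmeli, Nikolaus and Yuan \cite{CNY}. We deduce the first-order form that we need from Rezk's logarithm \cite{Rezk}.

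Theorem~\ref{main} falls short of computing all of $\Br(A)$. It gives an exact sequence
\[
0\to\Z/N\to\Br(A)\to\Br(E_n)/\LBr(E_n),
\]
and we do not study the last term. If that term vanishes, then $\Br(A)\cong\Z/N$. We do not treat $p=2$, or groups $G_0$ with $p$-torsion at heights above $p-1$. Our Brauer groups are also not the larger $K(n)$-local ones of Hopkins and Lurie \cite{HL}.

\subsection{Organization}
Section~\ref{sec:additive} introduces the extensions of the residue field and recalls the additive spectral sequence. Section~\ref{sec:reduction} disposes of the part prime to $p$ and of the Galois group. Section~\ref{sec:main} proves Theorem~\ref{main}, using two statements about the bottom row of the multiplicative spectral sequence. These are proved in the second part, in Sections~\ref{sec:algebraic} and~\ref{sec:units}.

\part{Generalities and computations}

\section{Residue fields and the additive spectral sequence}\label{sec:additive}

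From now on $p$ is odd and the hypothesis of Theorem~\ref{main} holds. The symbol $\doteq$ means equality up to a nonzero scalar.

\subsection{Enlarging the residue field}
For a finite field $k$ of characteristic $p$, let $S(k)$ be the finite \'etale extension of the $p$-complete sphere with $\pi_0S(k)=W(k)$. Maps out of \'etale algebras are determined on $\pi_0$ \cite[Sec.~7.5]{HA}. Hence there is a $\mathbb G_n$-equivariant map $S(\F_{p^n})\to E_n$, where $\mathbb G_n$ acts on the source through its Galois quotient. If $k_0\subset\F_{p^n}$ is the fixed field of $G$, then $A=E_n^{hG}$ is an $S(k_0)$-algebra.

Below, $k$ always denotes a finite extension of $\F_{p^n}$. Put
\[
E(k)=E_n\otimes_{S(\F_{p^n})}S(k),\qquad A(k)=A\otimes_{S(k_0)}S(k).
\]
We write $R=\pi_0E(k)$, with maximal ideal $\m$. Galois descent gives $A(\F_{p^n})\simeq E_n^{hG_0}$, and $E_n^{hG_0}\to E_n$ is a faithful $G_0$-Galois extension \cite[Prop.~3.6]{HMS}. By base change we get faithful Galois extensions
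\[
A\longrightarrow A(k)\longrightarrow E(k),
\]
with groups $\Gal(k/k_0)$ and $G_0$. The first of them is \'etale. We say that a class defined over $k$ \emph{eventually vanishes} if it becomes zero over some finite extension of $k$.

Let $\omega\colon G_0\to\F_{p^n}^\times$ be the character by which $G_0$ acts on $\pi_2E(k)/\m$. Its kernel $P$ is the Sylow $p$-subgroup. Thus $G_0=P\rtimes C$, where $C$ is cyclic and $\omega|_C$ is faithful. Under our hypothesis, either $P=1$, or $n=p-1$ and $P=C_p$ \cite{Hewett}.

\subsection{The spectral sequence for $C_p$}
The next theorem is due to Hopkins and Miller; see \cite{Nave} and \cite[Prop.~2.6, Lem.~2.8]{HMS}. It passes from $\F_{p^n}$ to $k$ by flat base change.

\begin{theorem}\label{HM}
Let $n=p-1$. Modulo transfers, which lie in $H^0$,
\[
H^s(C_p,\pi_tE(k))=k[\alpha,\beta,\delta^{\pm1}]/(\alpha^2),
\]
where $\alpha,\beta,\delta$ have bidegrees $(s,t)=(1,2n)$, $(2,2pn)$, $(0,2p)$. The class $\alpha$ detects $\alpha_1$, and $\alpha,\beta,\delta^p$ are permanent cycles. The differentials are $k$-linear and are determined multiplicatively by
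\[
d_{2p-1}(\delta)\doteq\alpha\beta^{n}\delta^{1-n^2},\qquad d_{2n^2+1}(\alpha\delta^{n^3})\doteq\beta^{n^2+1}.
\]
\end{theorem}

In particular the $E_\infty$-page has a horizontal vanishing line. Fix a generator $b$ of $H^2(C_p,\Z)$. Multiplication by $b$ is bijective on cohomology in positive degrees, so $b\doteq\beta\delta^{-n}$ in $H^2(C_p,R)$.

\begin{cor}\label{columns}
In the rows $t>0$, the nonzero groups in the columns $t-s=-1$ and $t-s=-2$ are the lines spanned by
\[
e_c=\alpha b^{pc-1}\delta^{c-1}\in E_2^{2pc-1,\,2pc-2},\qquad f_c=b^{pc+1}\delta^c\in E_2^{2pc+2,\,2pc}\qquad(c\ge1).
\]
With congruences taken modulo $p$:
\begin{enumerate}
\item if $c\not\equiv1$, then $e_c$ is hit by a $d_{2p-1}$ from the row $t=2p(c-1)$;
\item if $c\not\equiv-1$, then $d_{2p-1}(f_c)\ne0$;
\item if $c\equiv1$, then $d_{2n^2+1}(e_c)\doteq f_{c+p-2}\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
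The list follows from the bidegrees. Written as monomials in $\alpha,\beta,\delta$, the classes $e_c$ and $f_c$ have $\delta$-exponents congruent to $c-2$ and $c+1$. Now apply the Leibniz rule, noting that $n^2\equiv1$ and $n^3\equiv-1$.
\end{proof}

\section{Reduction steps}\label{sec:reduction}

\subsection{The part prime to $p$}
Write $K_*=\pi_*E(k)/\m=k[u^{\pm1}]$, with $|u|=2$. Let $V$ be the Picard spectrum of the ordinary category of graded $K_*$-modules. Its nonzero homotopy groups are $\pi_0V=\Z/2$ and $\pi_1V=k^\times$. Let $U$ be the fibre of $\gl_1E(k)\to Hk^\times$, so that
\[
\pi_0U=1+\m,\qquad\pi_tU=\pi_tE(k)\quad(t>0).
\]
Since $\Pic(E(k))=\Z/2$ \cite{BR}, the functor $L\mapsto\pi_*L/\m$ gives an equivariant fibre sequence $\Sigma U\to\pics(E(k))\to V$. Here $U$ is $p$-local and $V$ is killed by an integer prime to $p$. The sequence therefore splits equivariantly and naturally in $k$. Theorem~\ref{descent} gives
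\begin{equation}\label{split}
\begin{aligned}
\Pic(A(k))&=\pi_{-1}U^{hG_0}\oplus\pi_0V^{hG_0},\\
\Br(A(k)|E(k))&=\pi_{-2}U^{hG_0}\oplus\pi_{-1}V^{hG_0}.
\end{aligned}
\end{equation}
By the transfer, $\pi_*U^{hG_0}\to\pi_*U^{hP}$ is injective. In particular the first summands in \eqref{split} vanish when $P=1$.

\begin{prop}\label{tame}
The group $\pi_0V^{hG_0}$ is cyclic of order $2|C|$, generated by the suspension. Every element of $\pi_{-1}V^{hG_0}$ eventually vanishes.
\end{prop}

\begin{proof}
The homotopy groups of $V$ have order prime to $p$, so we may replace $G_0$ by $C$. The group $\pi_0V^{hC}$ is an extension of $\Z/2$ by $\Hom(C,k^\times)$. The suspension maps to the generator of $\Z/2$. The double suspension is $\omega^{\pm1}$, which generates $\Hom(C,k^\times)$. This proves the first claim.

An element of $\pi_{-1}V^{hC}$ has an image $\chi\in H^1(C,\Z/2)$. We show that $\chi=0$. Lift $\chi$ to a function $\epsilon\colon C\to\{0,1\}$. The element is represented by the modules $L_g=K_*[\epsilon(g)]$, together with isomorphisms $L_g\otimes gL_h\cong L_{gh}$ satisfying associativity. These isomorphisms form a $2$-cocycle with values in the group $K_*^\times$ of homogeneous units. Consider the exact sequence
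\[
1\to k^\times\to K_*^\times\to\Z\to0,
\]
whose last map is the exponent of $u$. The image of the cocycle in $H^2(C,\Z)$ is, up to sign, the integral Bockstein $y$ of $\chi$. The connecting map of the sequence is cup product with $\pm\omega$, so $\omega\cup y=0$. If $\chi\ne0$, then $y$ is $|C|/2$ times a generator. Under the periodicity isomorphism $H^3(C,k^\times)\cong\Hom(C,k^\times)$, the class $\omega\cup y$ is then $\omega^{|C|/2}\neq1$. Hence $\chi=0$.

The element therefore comes from $H^2(C,k^\times)=k^\times/(k^\times)^{|C|}$, and it vanishes after we adjoin a $|C|$-th root.
\end{proof}

\subsection{The Galois group}

\begin{prop}\label{galois}
Put $\Gamma=\Gal(k/k_0)$. There are natural isomorphisms
\[
\Pic(A)\cong\Pic(A(k))^\Gamma,\qquad\Br(A|A(k))\cong H^1(\Gamma,\Pic(A(k))).
\]
\end{prop}

\begin{proof}
By Theorem~\ref{descent}, it suffices to show that $\pi_t\pics(A(k))$ has no higher $\Gamma$-cohomology for $t\ge1$. For $t\ge2$ this group is $\pi_{t-1}A\otimes_{W(k_0)}W(k)$, which is an induced module.

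For $t=1$, consider the edge map $\pi_0A(k)\to R^{G_0}$. Its image contains $W(k)$ and the transfers, and these generate $R^{G_0}$ by Theorem~\ref{HM}. Its kernel is finite and nilpotent, by the vanishing line. (When $P=1$ the edge map is an isomorphism.) Hence $\pi_0A(k)$ is a complete noetherian local ring with residue field $k$.

The powers of its maximal ideal give a complete $\Gamma$-stable filtration of the unit group. The first quotient is $k^\times$, which has no higher cohomology by Hilbert's Theorem~90 and the surjectivity of the norm. The others are finite-dimensional $k$-vector spaces with semilinear action, so they have none either. The result follows by passing to the limit.
\end{proof}

\section{Cyclicity of the local Brauer group}\label{sec:main}

\subsection{The group $C_p$}
Let $n=p-1$. We study the multiplicative spectral sequence
\begin{equation}\label{mult}
E_2^{s,t}=H^s(C_p,\pi_tU)\Longrightarrow\pi_{t-s}U^{hC_p},
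\end{equation}
whose differentials we denote by $d_r^\times$. In the rows $t>0$, its $E_2$-page is the additive one. We use two known comparisons.

\begin{lemma}\label{compare}
Let $t\ge2$.
\begin{enumerate}
\item \textup{(Mathew--Stojanoska \cite[Sec.~5.2]{MS})} There is a natural equivalence $\tau_{[t,2t-1]}U\simeq\tau_{[t,2t-1]}E(k)$. Thus $d_r^\times=d_r$ on the row $t$ for $r\le t$.
\item \textup{(Heard--Mathew--Stojanoska \cite[Thm.~7.1]{HMS})} Let $t$ be even and $r=(p-1)t+1$. If $x\in E_2^{t+1,t}$ survives to the additive $E_r$-page, then it survives to the multiplicative one, and $d_r^\times(x)=d_r(x)+\Phi(x)$. Here $\Phi$ is a power operation with $\Phi(ax)=a^p\Phi(x)$ for $a\in k$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{wild}
The group $\pi_{-1}U^{hC_p}$ has order at most $p^2$. Every element of $\pi_{-2}U^{hC_p}$ eventually vanishes.
\end{prop}

\begin{proof}
We begin with the rows $t>0$. Lemma~\ref{compare}(1) transfers to \eqref{mult} all the differentials of Corollary~\ref{columns} except the one on $e_1$. Indeed, in the three cases,
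\[
2p-1\le2p(c-1)\ \ (c\ge2),\qquad 2p-1\le2pc\ \ (c\ge1),\qquad 2n^2+1\le2pc-2\ \ (c\ge p+1).
\]
So the only lines in the columns $-1$ and $-2$ that can contribute are $ke_1$ and $kf_{p-1}$.

The class $e_1$ lies in the row $t=2n$, and $(p-1)t+1=2n^2+1$. Lemma~\ref{compare}(2) gives
\begin{equation}\label{AS}
d^\times_{2n^2+1}(ae_1)=(\xi a+\xi'a^p)f_{p-1}\qquad(a\in k),
\end{equation}
with constants $\xi\ne0$ and $\xi'$ that do not depend on $k$. No shorter differential hits $kf_{p-1}$. Its source would be a multiple of some $e_c$ with $2\le c\le p-1$, and these classes are boundaries, hence permanent cycles.

The polynomial $\xi a+\xi'a^p$ has at most $p$ roots, and every element of $k$ is one of its values over a finite extension. So the rows $t>0$ contribute a group of order at most $p$ to each of the two columns, and the contribution to the column $-2$ eventually vanishes.

The terms of the columns $0$, $-1$, $-2$ with $s>0$ are finite (for the row $t=0$, see Proposition~\ref{algebraic}). In the last two columns, only finitely many terms survive to the page $2n^2+2$. Hence \eqref{mult} converges completely in those two columns.

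It remains to treat the row $t=0$. By Proposition~\ref{algebraic}, $H^1(C_p,1+\m)$ has order at most $p$, which proves the first claim. Now let $x\in\pi_{-2}U^{hC_p}$. By the same proposition, after enlarging $k$ the image of $x$ in $H^2(C_p,1+\m)$ is $b\cup(1+p[a])$ for some $a\in k$. Proposition~\ref{unitdiff} forces $a=0$. So $x$ is zero or is detected in $kf_{p-1}$. By \eqref{AS}, it vanishes over a further finite extension.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $\Pic(A(k))$ is cyclic of order $N$, generated by the suspension. For $k=\F_{p^n}$ and $n=p-1$, this cyclicity is \cite[Thm.~4.1]{HMS}, and the same count works for every $k$. If $P=1$, the claim follows from \eqref{split} and Proposition~\ref{tame}. If $P=C_p$, then Propositions~\ref{tame} and~\ref{wild} bound the order of the group by $2p^2|C|=N$. The order of the suspension is divisible by $2|C|$. It is also divisible by $p^2$, because by Theorem~\ref{HM} a unit of $\pi_*E(k)^{hC_p}$ must be detected, modulo transfers, by a multiple of a power of $\delta^p$. This proves the claim.

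In particular, $\Gal(k/k_0)$ acts trivially on $\Pic(A(k))$. Proposition~\ref{galois} gives $\Pic(A)\cong\Z/N$ and
\begin{equation}\label{hom}
\Br(A|A(k))\cong\Hom(\Gal(k/k_0),\Z/N),
\end{equation}
compatibly with inflation.

(1) Local classes remain local under base change. Conversely, suppose that $x\in\Br(A)$ is split by a faithful \'etale extension of $E_n$. Since $\pi_0E_n$ is a complete local ring, that extension maps to some $E(k)$. The image of $x$ in $\Br(A(k))$ then lies in $\Br(A(k)|E(k))$. By \eqref{split} and Propositions~\ref{tame} and~\ref{wild}, it vanishes over $A(k')$ for some finite extension $k'$ of $k$. As $A\to A(k')$ is faithful and \'etale, $x$ is local.

(2) The argument just given shows that $\LBr(A)$ is the union of the groups $\Br(A|A(k))$. By \eqref{hom}, this union is the group of continuous homomorphisms $\Gal(\overline{\F}_p/k_0)\to\Z/N$. It is cyclic of order $N$.

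(3) By (1), $\Br(A|E_n)$ is the kernel of $\LBr(A)\to\LBr(E_n)$. By (2) for the trivial group, the target is $\Z/2$. Under \eqref{hom}, the map restricts a homomorphism to $\Gal(\overline{\F}_p/\F_{p^n})$ and reduces it modulo $2$. It therefore sends a generator to $[\F_{p^n}:k_0]=|G/G_0|$ modulo $2$.
\end{proof}

\begin{rem}
For $G=C_p$, Propositions~\ref{algebraic} and~\ref{unitdiff} bound the contribution of the row $t=0$ to $\Br(E_n^{hC_p}|E_n)\cong\Z/p^2$ by $p$. Hence a generator is detected in $H^2(C_p,(\pi_0E_n)^\times)$. Its $p$-th multiple is detected by a multiple of $f_{p-1}$, in filtration $2p^2-2p+2$.
\end{rem}

\part{Computational tools}

Throughout this part $n=p-1$, and cohomology is that of $C_p$. We write $[a]\in W(k)$ for the Teichm\"uller lift of $a\in k$.

\section{The algebraic Brauer group for $C_p$}\label{sec:algebraic}

\subsection{The additive filtration}
Put $\gr^j=\m^j/\m^{j+1}$. We recall the following facts from \cite[Sec.~6.1]{HMS}, where they are derived from calculations of Hopkins--Miller and Almkvist--Fossum.

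For $s>0$, the group $H^s(\gr^j)$ is one-dimensional over $k$ if $j\equiv0,1\pmod p$, and is zero otherwise. The group $H^2(\gr^1)$ is spanned by the product of $b$ with the class of $p$. In the spectral sequence of the $\m$-adic filtration of $R$, the differentials
\begin{equation}\label{algdiff}
d_1\colon H^1(\gr^{pi})\to H^2(\gr^{pi+1}),\qquad d_{p-1}\colon H^1(\gr^{pi+1})\to H^2(\gr^{pi+p})
\end{equation}
are $k$-linear isomorphisms for all $i\ge0$.

\subsection{The multiplicative filtration}

\begin{prop}\label{algebraic}
The group $H^1(1+\m)$ has order at most $p$. There is a subgroup $Q\subset H^2(1+\m)$ of order at most $p$, whose elements eventually vanish, such that every class in $H^2(1+\m)$ is congruent modulo $Q$ to $b\cup(1+p[a])$ for some $a\in k$.
\end{prop}

\begin{proof}
Filter $1+\m$ by the subgroups $1+\m^j$. The quotients $(1+\m)/(1+\m^j)$ are finite, so the resulting spectral sequence converges. Its $E_1$-page is the additive one with the terms $j=0$ removed.

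The exponential series, truncated after degree $p-1$, gives an equivariant filtered isomorphism
\[
\m^j/\m^{pj}\cong(1+\m^j)/(1+\m^{pj}).
\]
So a differential of length $r$ from filtration $j$ agrees with the additive one whenever $j+r<pj$. This covers both differentials in \eqref{algdiff} for every $i\ge1$. In degrees one and two, there remain only
\[
H^1(\gr^1),\qquad H^2(\gr^1),\qquad H^2(\gr^p).
\]
By \cite[Props.~5.11, 5.12 and the proof of Prop.~6.5]{HMS}, the differential $H^1(\gr^1)\to H^2(\gr^p)$ is the additive one plus a Frobenius-semilinear map. In bases defined over $\F_{p^n}$, it is $a\mapsto\eta a+\eta'a^p$ with $\eta\ne0$. Its kernel and cokernel have order at most $p$, and every element of the cokernel eventually vanishes. The bound on $H^1(1+\m)$ follows.

Let $Q$ be the kernel of $H^2(1+\m)\to H^2(\gr^1)$. It is a subquotient of the cokernel above, naturally in $k$, so it has the stated properties. Finally, the classes $b\cup(1+p[a])$ map onto $H^2(\gr^1)$.
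\end{proof}

\section{A differential on the principal units}\label{sec:units}

Put $q=2p-2$. Fix a nonzero $a\in k$, and let $w=1+p[a]\in\pi_0\gl_1S(k)$.

\subsection{The action of $\alpha_1$}
Composing $w$ with $\alpha_1\in\pi_{q-1}S^0$ gives an element
\[
w\circ\alpha_1\in\pi_{q-1}\gl_1S(k)\cong\pi_{q-1}S(k)=k\cdot\alpha_1.
\]

\begin{lemma}\label{alphaone}
We have $w\circ\alpha_1=\lambda\alpha_1$ with $\lambda\ne0$.
\end{lemma}

\begin{proof}
Rezk's logarithm is a map of spectra $\ell\colon\gl_1S(k)\to L_{K(1)}S(k)$. By \cite[Thm.~1.9]{Rezk}, on $\pi_0$ it is
\[
\ell(x)=\tfrac1p\log\bigl(x^p/\psi(x)\bigr),
\]
where $\psi$ is the Frobenius lift on $\pi_0L_{K(1)}S(k)=W(k)$. Since $\log w\equiv p[a]\pmod{p^2}$, we get $\ell(w)\equiv-[a]^p\pmod p$. Hence
\[
\ell(w\circ\alpha_1)=\ell(w)\alpha_1=-a^p\alpha_1 .
\]
This is nonzero in $\pi_{q-1}L_{K(1)}S(k)=k\cdot\alpha_1$.
\end{proof}

\subsection{The differential}

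\begin{prop}\label{unitdiff}
In \eqref{mult} we have $d^\times_{2p-1}(b\cup w)\doteq\alpha b^p\ne0$. In particular, $b\cup w$ is not in the image of $\pi_{-2}U^{hC_p}\to H^2(1+\m)$.
\end{prop}

\begin{proof}
We work with $p$-local spectra with $C_p$-action. The map $S(k)\to E(k)$ is equivariant for the trivial action on its source. So $w$ defines an equivariant map $S^0\to U$. Put $M=\pi_qE(k)$, and consider the cofibre sequences
\begin{gather*}
\Sigma^{q-1}H\F_p\longrightarrow\tau_{\le q}S^0\longrightarrow H\Z_{(p)}\xrightarrow{\ \mathcal P^1\ }\Sigma^qH\F_p,\\
\Sigma^qHM\longrightarrow\tau_{\le q}U\longrightarrow\tau_{<q}U\xrightarrow{\ \kappa\ }\Sigma^{q+1}HM .
\end{gather*}
The first uses that the first $k$-invariant of the $p$-local sphere is the reduced power $\mathcal P^1$.

Because $\pi_{q-1}U=0$, the space of equivariant maps $\Sigma^{q-1}H\F_p\to\tau_{<q}U$ is contractible. Therefore $w$ extends to a map from the first sequence to the second. We obtain equivariant maps
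\[
\mu\colon\Sigma^{q-1}H\F_p\to\Sigma^qHM,\qquad\bar w\colon H\Z_{(p)}\to\tau_{<q}U,
\]
with $\kappa\bar w=\pm\Sigma\mu\circ\mathcal P^1$.

The map $\mu$ classifies an extension of $C_p$-modules $0\to M\to M'\to\F_p\to0$. On homotopy fixed points it induces, up to sign, the connecting homomorphism $\partial$ of this extension, which is linear over $H^*(C_p,\Z)$. By construction, $\pm\partial(1)$ is the image of $w\circ\alpha_1$ in
\[
\pi_{q-1}(\tau_{\le q}U)^{hC_p}=H^1(M).
\]
Translation by $1$ identifies the identity components of $\Omega^\infty B$ and $\Omega^\infty\gl_1B$, naturally in the ring $B$. Applied to $S(k)\to E(k)$, this lets us compute that image in the additive spectral sequence. By Lemma~\ref{alphaone} and Theorem~\ref{HM}, $\partial(1)\doteq\alpha$.

Now $\bar w_*(b)\in\pi_{-2}(\tau_{<q}U)^{hC_p}$ lifts $b\cup w$. It is the only lift, since $H^{t+2}(\pi_tU)=0$ for $0<t<q$ by Corollary~\ref{columns}. Writing $\bar b$ for the reduction of $b$ modulo $p$, we find
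\[
\kappa_*\bar w_*(b)=\pm\partial(\mathcal P^1\bar b)=\pm\partial(\bar b^{\,p})=\pm\partial(1)\,b^p\doteq\alpha b^p .
\]
This class is nonzero in $H^{2p+1}(M)$. So the unique lift of $b\cup w$ does not come from $\pi_{-2}(\tau_{\le q}U)^{hC_p}$, and its obstruction is the stated differential.
\end{proof}

\begin{thebibliography}{AMS24}

\bibitem[AG14]{AG} B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. \textbf{18} (2014).

\bibitem[AMS24]{AMS} B.~Antieau, L.~Meier and V.~Stojanoska, \emph{Picard sheaves, local Brauer groups, and topological modular forms}, J. Topol. \textbf{17} (2024).

\bibitem[BR05]{BR} A.~Baker and B.~Richter, \emph{Invertible modules for commutative $\mathbb S$-algebras with residue fields}, Manuscripta Math. \textbf{118} (2005).

\bibitem[BRS12]{BRS} A.~Baker, B.~Richter and M.~Szymik, \emph{Brauer groups for commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{216} (2012).

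\bibitem[CNY24]{CNY} S.~Carmeli, T.~Nikolaus and A.~Yuan, \emph{Maps between spherical group rings}, preprint, 2024.

\bibitem[GL21]{GL} D.~Gepner and T.~Lawson, \emph{Brauer groups and Galois cohomology of commutative ring spectra}, Compos. Math. \textbf{157} (2021).

\bibitem[HMS17]{HMS} D.~Heard, A.~Mathew and V.~Stojanoska, \emph{Picard groups of higher real $K$-theory spectra at height $p-1$}, Compos. Math. \textbf{153} (2017). Numbering follows arXiv:1511.08064.

\bibitem[Hew95]{Hewett} T.~Hewett, \emph{Finite subgroups of division algebras over local fields}, J. Algebra \textbf{173} (1995).

\bibitem[HL17]{HL} M.~J. Hopkins and J.~Lurie, \emph{On Brauer groups of Lubin--Tate spectra I}, preprint, 2017.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MS16]{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. \textbf{20} (2016).

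\bibitem[Mor23]{Mor} I.~Mor, \emph{Picard and Brauer groups of $K(n)$-local spectra via profinite Galois descent}, preprint, 2023.

\bibitem[Nav10]{Nave} L.~S. Nave, \emph{The Smith--Toda complex $V((p+1)/2)$ does not exist}, Ann. of Math. \textbf{171} (2010).

\bibitem[Rez06]{Rezk} C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. \textbf{19} (2006).

\end{thebibliography}

\end{document}
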